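\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cactus}{Cactus}
\DeclareMathOperator{\crk}{cr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}

\title{On the exact cactus rank of a general tensor and applications}
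\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using exotic embeddings of local Gorenstein algebras we compute the cactus rank of a general $m\times m\times m$ tensor for every large $m$, and likewise for all large formats with three comparable sides. The exact value has the form $6m-6\sqrt{2m}+O(1)$, so the known upper bound $6m-4$ is not attained. As an application we show that cactus rank is not additive under direct sums.
\end{abstract}

\maketitle

\section*{Introduction}

A finite commutative algebra $R$ with a linear functional $\lambda$ carries the symmetric trilinear form $\lambda(xyz)$. By Macaulay's correspondence, every cubic form in $d$ variables is a restriction of such a form, with $R$ local of length at most $2d+2$. In this paper we ask how long $R$ must be if a general trilinear form, with no symmetry, is to be obtained by restricting $\lambda(xyz)$ to three different subspaces.

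This is a question about cactus varieties of Segre varieties. By a \emph{tensor} of format $(n_1,n_2,n_3)$ we mean a trilinear form $T\colon V_1\times V_2\times V_3\to\CC$ with $\dim V_i=n_i$. Let $X\subset\PP\big((V_1\otimes V_2\otimes V_3)^*\big)$ be the Segre variety of tensors of rank one.

\begin{definition}
A finite subscheme $Z\subset X$ is \emph{apolar} to $T$ if $[T]$ lies in its linear span. The \emph{cactus rank} $\crk(T)$ is the least length of a scheme apolar to $T$. The closure of the set of tensors of cactus rank at most $r$ is the \emph{cactus variety} $\Cactus_r(X)$.
\end{definition}

Put $n=n_1+n_2+n_3$, and define
\begin{equation}\label{eq:k}
k=\max\{j\in\mathbb{N}\mid j(j-1)<6n+18\},\qquad
\eps=\begin{cases}0&\text{if } k(k-1)<6n,\\ 1&\text{otherwise.}\end{cases}
\end{equation}
Our main result determines where the cactus varieties fill the ambient space.

\begin{theorem}\label{main}
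For every $\eta>0$ there is an $n_0$ with the following property. If $n\ge n_0$ and $n_1,n_2,n_3\ge\eta n$, then a general tensor $T$ of format $(n_1,n_2,n_3)$ has
\[
\crk(T)=2n-2k+\eps .
\]
In particular, for large $m$ the cactus rank of a general $m\times m\times m$ tensor is $6m-2k+\eps=6m-6\sqrt{2m}+O(1)$.
\end{theorem}

The threshold $n_0$ is not computed here. For a set of values of $n$ of density one, the proof also identifies the minimal schemes.

\begin{proposition}\label{local}
In the situation of Theorem~\ref{main}, suppose that
\[
k(k-1)<6n\le k(k+1)-156 .
\]
Then every apolar scheme of minimal length to a general tensor is local and Gorenstein, with Hilbert function $(1,n-k-1,n-k-1,1)$.
\end{proposition}

Additivity under direct sums is known to fail for border rank \cite{Sch} and for rank \cite{Sh}. A sufficient condition for additivity of the cactus rank of forms is given in \cite{Tei}. For the cactus rank of tensors we find that additivity fails by a constant factor.

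\begin{corollary}\label{sum}
For a general $m\times m\times m$ tensor $T$ with $m$ large,
\[
\crk(T\oplus T)\le 10m-4<2\crk(T)=12m-O(\sqrt m).
\]
\end{corollary}

Cactus varieties were introduced in \cite{BB}. The generic cactus rank became important in complexity theory because determinantal lower bounds for border rank are also lower bounds for cactus rank, see \cite{G17} and \cite{Bu}. The best published upper bound is $2n-4$, that is, $6m-4$ for cubical tensors. It is due to Ga{\l}\k{a}zka \cite{G23}, who improved on \cite{BBG} by adapting the dehomogenization of \cite{BR}. The same number appears as a barrier for rank methods in \cite{GMOW}. Published lower bounds are much smaller. Koszul flattenings give about $2m$, and Lovitz \cite{Lo} has shown that no linear flattening can give more than $2m-1$. Comparing $m^3$ with Poonen's estimate \cite{Po} for the dimension of the space of commutative algebras gives about $2.38m$.

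\medskip

Our starting point is the work of Bernardi, Jelisiejew, Macias Marques and Ranestad \cite{BJMR} on cubic forms. They observe that the dual socle generator of a local Gorenstein algebra may involve more variables than its Hilbert function suggests, through \emph{exotic summands}. They then estimate the dimension of cactus varieties by counting the parameters of algebras with Hilbert function $(1,d,d,1)$ together with these summands. We use this idea for the upper bound. If the alternating part of $T$ vanishes on a space $K$ embedded in each of the three factors, then $\dim K$ variables can be moved into an exotic summand, and the length drops by $2\dim K$. A general tensor admits such a $K$ of dimension about $\sqrt{6n}$. This is an analogue of Tevelev's theorem \cite{Tev} on isotropic subspaces of general alternating forms.

For the lower bound we must exclude all other algebras, local or not. The relevant invariant is the quotient $\mm^2/\big(\mm^2\cap(0:\mm^2)\big)$, which compares the two filtrations underlying Iarrobino's symmetric decomposition \cite{I}. It vanishes for Hilbert function $(1,d,d,1)$. We prove that it is small for a suitable maximal ideal $\mm$ by counting parameters on small subtensors. Here we use an idea of Sims \cite{Si}, applied to commutative algebras in \cite{Po}: few elements suffice to span the products, and associativity then determines much of the multiplication.

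Section~\ref{prelim} contains the preliminaries, and Section~\ref{exotic} the upper bound. In Section~\ref{count} we set up the parameter count, and in Section~\ref{structure} we use it to find the ideal $\mm$. The three statements above are proved in Section~\ref{final}.

\subsection*{Notations}
We write $V=V_1\oplus V_2\oplus V_3$ and $\nu=\min(n_1,n_2,n_3)$. Note that $k=\sqrt{6n}+O(1)$. Algebras are commutative, unital and finite dimensional. For subspaces $U,U'$ of an algebra, $UU'$ is the span of the products, and for a bilinear map $\mu$ the symbol $\mu(U,U')$ denotes the span of the values. We regard $\Lambda^jK$ as the space of alternating tensors in $K^{\otimes j}$. A \emph{cubic} on a vector space is a symmetric trilinear form on it.

\section{Preliminaries}\label{prelim}

The results of this section hold over any algebraically closed field of characteristic zero.

\subsection{Apolar schemes and Gorenstein algebras}

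\begin{definition}
A \emph{presentation} of $T$ consists of an algebra $R$, a linear functional $\lambda$ on $R$ and linear maps $\alpha_i\colon V_i\to R$ such that
\[
T(v_1,v_2,v_3)=\lambda\big(\alpha_1(v_1)\alpha_2(v_2)\alpha_3(v_3)\big).
\]
Its \emph{length} is $\dim R$. It is \emph{Gorenstein} if the pairing $\langle x,y\rangle=\lambda(xy)$ is nondegenerate.
\end{definition}

The next lemma is well known, compare \cite{BB} and \cite{BJR}.

\begin{lemma}\label{presentations}
\begin{enumerate}
\item If $Z$ is apolar to $T$, then $T$ has a presentation with $R=\mathcal{O}(Z)$.
\item If $T$ has a presentation with $1\in\alpha_i(V_i)$ for all $i$, then $\crk(T)\le\dim R$.
\item Every presentation induces a Gorenstein presentation on a quotient of $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), trivialize the three hyperplane bundles on $Z$ to get maps $\alpha_i\colon V_i\to\mathcal{O}(Z)$. Apolarity says that $T$ vanishes on the kernel of $V_1\otimes V_2\otimes V_3\to\mathcal{O}(Z)$. For (2), the $\alpha_i$ define a morphism $\Spec R\to X$, whose scheme-theoretic image is apolar to $T$. For (3), divide by the ideal $\{x\mid\lambda(xR)=0\}$.
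\end{proof}

For a subspace $E$ of a Gorenstein presentation we put
\[
\rad E=E\cap E^\perp,\qquad \rk E=\dim (E/\rad E).
\]
Then $(\rad E)^\perp=E+E^\perp$. Since this space contains $E$, we have
\begin{equation}\label{eq:rad}
2\dim\rad E+\rk E\le\dim R .
\end{equation}
If $E$ is an ideal, then $E^\perp=(0:E)$.

\subsection{Restrictions of cubics}

For $0\le j\le n-3$ let $w(j)$ be the number of triples $(i_1,i_2,i_3)$ of integers with $0\le i_a<n_a$ and $i_1+i_2+i_3=j$. These numbers are the coefficients of a product of three symmetric unimodal polynomials, so $w$ is symmetric and unimodal. Put $f(d)=\sum_{j<d}w(j)$.

\begin{lemma}\label{cubics}
Let $\beta_i\colon V_i\to M$ be linear maps, with $\dim M=d$. The tensors $\Phi\circ(\beta_1\times\beta_2\times\beta_3)$, where $\Phi$ is a cubic on $M$, form a vector space of dimension at most $f(d)$. In particular, in format $(\kappa,\kappa,\kappa)$ with $d=2\kappa$ this space has codimension at least $\binom\kappa3$.
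\end{lemma}
\begin{proof}
We must bound the rank of the multiplication $V_1\otimes V_2\otimes V_3\to\Sym^3M$. By semicontinuity we may assume that bases of the $V_i$ are sent to general vectors $x_i,y_j,z_l\in M$, indexed from $0$. If $i+j+l\ge d$, then
\[
x_0,\ldots,x_{i-1},\quad y_0,\ldots,y_{j-1},\quad z_0,\ldots,z_{l-1}
\]
span $M$. Expressing $x_i$, $y_j$ and $z_l$ through them gives three relations $a_p+b_p+c_p=0$, where $a_p$, $b_p$, $c_p$ are combinations of the $x$'s, $y$'s and $z$'s respectively. The determinant with rows $(a_p,b_p,c_p)$ vanishes in $\Sym^3M$. Expanding it expresses $x_iy_jz_l$ through products with a smaller sum of indices. So the products with $i+j+l<d$ span the image. In the special case, the number of triples with $i+j+l\ge2\kappa$ is $\binom\kappa3$.
\end{proof}

For an endomorphism $\varphi$ of $M$, let $\cL(\varphi)$ be the space of cubics with $\Phi(\varphi a,b,c)=\Phi(a,\varphi b,c)$ for all $a,b,c$. The \emph{multiplicities} $d_1,d_2,\ldots$ of $\varphi$ are the nonzero dimensions of the spaces $\ker(\varphi-t)^i/\ker(\varphi-t)^{i-1}$, listed over all eigenvalues $t$ and all $i\ge1$. Their sum is $\dim M$, and the largest of them is the dimension of an eigenspace.

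\begin{lemma}\label{jordan}
The tensors $\Phi\circ(\beta_1\times\beta_2\times\beta_3)$ with $\Phi\in\cL(\varphi)$ form a vector space of dimension at most $\sum_jf(d_j)$.
\end{lemma}
\begin{proof}
In a suitable basis $\varphi$ is block triangular, with scalar diagonal blocks of sizes $d_j$. Let $\varphi_\zeta$ be obtained by adding $j\zeta$ to the $j$-th scalar. For general $\zeta$ it is diagonalizable, with eigenspaces of dimensions $d_j$. Then $\cL(\varphi_\zeta)$ consists of the direct sums of cubics on the eigenspaces. It has dimension $\sum_j\binom{d_j+2}3$, and the assertion for $\varphi_\zeta$ follows from Lemma~\ref{cubics}.

The space $\cL(\varphi)$ is dual to the third symmetric power of $M$ as a module over the ring of polynomials in $\varphi$. An unordered triple of Jordan blocks with a common eigenvalue, repetitions allowed, contributes the least of the three sizes to its dimension. Other triples contribute nothing. So $\dim\cL(\varphi)=\sum_j\binom{d_j+2}3$ as well. Hence the spaces $\cL(\varphi_\zeta)$ form a vector bundle near $\zeta=0$, and we conclude by semicontinuity of rank.
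\end{proof}

\subsection{Spanning the products by few elements}

We need the following form of Sims' idea.

\begin{lemma}\label{sims}
Let $q\ge1$ be an integer, $C_q=q^3+q$, and let $\mu\colon U\times U\to H$ be a symmetric bilinear map. There are subspaces $S,U'\subset U$ such that
\[
\dim S\le\frac{2\dim H}q+C_q,\qquad \dim U/U'\le C_q,\qquad \mu(U',U')\subset\mu(S,S).
\]
\end{lemma}
\begin{proof}
Among the subspaces $S_0$ that maximize $\dim\mu(S_0,S_0)-\frac q2\dim S_0$, take one of largest dimension. Then $\dim S_0\le2\dim H/q$. Let $\bar\mu$ be $\mu$ modulo $\mu(S_0,S_0)$. No subspace $Y$ of dimension at most $2q$ has $\dim\bar\mu(Y,Y)\ge q^2$, since we could otherwise replace $S_0$ by $S_0+Y$.

Consider the closed cone $D=\{x\in U\mid \operatorname{rank}\bar\mu(x,\cdot)\le q^2\}$. We claim that its codimension is less than $q$. If not, there is a $q$-dimensional subspace $P$ with $P\cap D=0$. Suppose that $i<q$, and that $y_1,\ldots,y_i$ have been found such that $B=\sum_a\bar\mu(P,y_a)$ has dimension $iq$. For each $[x]\in\PP(P)$, the vectors $y$ with $\bar\mu(x,y)\in B$ form a subspace of codimension greater than $q^2-iq\ge q$. As $\dim\PP(P)=q-1$, a general $y_{i+1}$ lies in none of these subspaces, and adding it raises $\dim B$ by $q$. After $q$ steps, $Y=P+\langle y_1,\ldots,y_q\rangle$ contradicts the previous paragraph.

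Let $D_0$ be an irreducible component of $D$ of codimension less than $q$, and let $U_1$ be its linear span. The closures of the sums $D_0+\cdots+D_0$ grow strictly in dimension until they reach $U_1$. So $q$ summands suffice, and $\bar\mu(x,\cdot)$ has rank at most $q^3$ for all $x\in U_1$. Take $x_0\in U_1$ for which this rank is maximal, and let $U_2=\ker\bar\mu(x_0,\cdot)$. Then $\bar\mu(x,U_2)\subset\bar\mu(x_0,U)$ for all $x\in U_1$, because otherwise $x_0+tx$ would have larger rank for general $t$. Now take $U'=U_1\cap U_2$, and let $S$ be spanned by $S_0$, $x_0$ and a complement of $U_2$.
\end{proof}

\section{Isotropic spaces and exotic embeddings}\label{exotic}

\subsection{The construction}

\begin{definition}
An \emph{isotropic space} for $T$ is a vector space $K$, with an embedding in each of $V_1,V_2,V_3$, such that $T$ vanishes on $\Lambda^3K\subset V_1\otimes V_2\otimes V_3$.
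\end{definition}

\begin{proposition}\label{construction}
If $T$ has an isotropic space of dimension $\kappa<\nu$, then $\crk(T)\le2n-4-2\kappa$.
\end{proposition}
\begin{proof}
Write $V_i=\CC e_i\oplus V_i^0$ with $V_i^0=K\oplus V_i''$. Let $M$ be the quotient of $V_1^0\oplus V_2^0\oplus V_3^0$ by the diagonal copy of $K$, and denote the projection by $v\mapsto\bar v$. Then $d=\dim M=n-3-\kappa$, and the sum of any two of the $V_i^0$ injects into $M$.

We claim that the kernel of $V_1^0\otimes V_2^0\otimes V_3^0\to\Sym^3M$ is $\Lambda^3K$. This map respects the degrees in $V_1'',V_2'',V_3''$, which split the source into eight summands. It is injective on the seven summands other than $K^{\otimes3}$, since each of them involves at most two copies of $K$. Identify $K^3/K$ with the sum $K'\oplus K''$ of the first two copies. On $K^{\otimes 3}$ the map is then
\[
a\otimes b\otimes c\longmapsto-(a'c')\,b''-a'\,(b''c'').
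\]
Its kernel consists of the tensors that are alternating in positions $1,3$ and in positions $2,3$, which proves the claim. Hence there is a cubic $\Phi$ on $M$ with $T(v_1,v_2,v_3)=\Phi(\bar v_1,\bar v_2,\bar v_3)$ for $v_i\in V_i^0$.

Let $R=\CC\oplus M\oplus M^*\oplus\CC\sigma$ be the graded algebra with $xy=\Phi(x,y,\cdot)$ and $x\xi=\xi(x)\sigma$ for $x,y\in M$ and $\xi\in M^*$. Put $\lambda(1)=T(e_1,e_2,e_3)$, $\lambda(M\oplus M^*)=0$ and $\lambda(\sigma)=1$. Since any two of the $V_i^0$ are independent in $M$, there are linear maps $\xi_i\colon V_i^0\to M^*$ with $\xi_3=0$ and
\begin{align*}
\xi_1(v_1)(\bar v_2)&=T(v_1,v_2,e_3),&\xi_1(v_1)(\bar v_3)&=T(v_1,e_2,v_3),\\
\xi_2(v_2)(\bar v_1)&=0,&\xi_2(v_2)(\bar v_3)&=T(e_1,v_2,v_3).
\end{align*}
Let $\ell_1=T(\cdot,e_2,e_3)$, and define $\ell_2,\ell_3$ similarly. Set
\[
\alpha_i(e_i)=1,\qquad\alpha_i(v)=\bar v+\xi_i(v)+\ell_i(v)\sigma\quad\text{for }v\in V_i^0 .
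\]
This is a presentation of $T$: the values with zero, one, two and three arguments in the $V_i^0$ are given by $\lambda(1)$, the $\ell_i$, the $\xi_i$ and $\Phi$ respectively. Its length is $2d+2$, and Lemma~\ref{presentations} applies.
\end{proof}

\begin{remark}
For $K=0$ we recover the bound of \cite{G23}. In general we have embedded the algebra of the cubic $\Phi$ in an affine space of dimension $d+\kappa$. The additional $\kappa$ variables occur only in the quadratic and linear terms of the dual socle generator. These terms are exotic summands in the sense of \cite[Section~2]{BJMR}.
\end{remark}

\begin{example}\label{double}
Let $T$ be any tensor of format $(m,m,m)$. Embed $K=\CC^m$ in each factor $\CC^m\oplus\CC^m$ of $T\oplus T$ by $v\mapsto(v,-v)$. The restriction of $T\oplus T$ to $K^{\otimes3}$ is $T-T=0$, so $\crk(T\oplus T)\le12m-4-2m=10m-4$.
\end{example}

\subsection{Existence of isotropic spaces}

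For $0\ne\tau\in\Lambda^3K$, let $\partial\tau\subset\Lambda^2K$ be the space of contractions of $\tau$ with linear forms. Its dimension equals that of the \emph{support} of $\tau$, the smallest subspace $K_0$ with $\tau\in\Lambda^3K_0$. Put
\[
z(\tau)=\dim\big(\Lambda^3K\cap(K\otimes\partial\tau)\big)\ge1 .
\]
This is the dimension of the centroid of $\tau$, whose commutativity is well known, see for instance \cite{JLP}.

\begin{lemma}\label{centroid}
Let $\dim K_0=j$. Every $\tau$ with support $K_0$ has $2z(\tau)\le j^2+j$. Those with $z(\tau)\ge2$ form a set of codimension at least $\frac32j^2-O(j)$ in $\Lambda^3K_0$.
\end{lemma}
\begin{proof}
View $\tau$ as an alternating form on $Y=K_0^*$. An element of $\Lambda^3K\cap(K\otimes\partial\tau)$ lies in $\Lambda^3K_0$, and equals $\tau(\varphi a,b,c)$ for a unique endomorphism $\varphi$ of $Y$. The $\varphi$ that occur are those that can be moved freely between the three arguments of $\tau$. Any two of them commute, because
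\[
\tau(\varphi\psi a,b,c)=\tau(\psi a,\varphi b,c)=\tau(a,\varphi b,\psi c)=\tau(\varphi a,b,\psi c)=\tau(\psi\varphi a,b,c).
\]
They form a commutative algebra, which can be put in triangular form. This gives the first assertion.

If $z(\tau)\ge2$, this algebra has a nontrivial idempotent or a nonzero element of square zero. So it contains some $\psi\ne0$ of rank $\rho\le j/2$. The nonzero alternating form $\tau(\psi a,b,c)$ descends to $Y/\ker\psi$, so $\rho\ge3$. Moreover $\tau(\im\psi,\ker\psi,Y)=0$. In a basis adapted to $\im\psi$ and $\ker\psi$, this forces at least
\[
\rho\cdot\max\left\{\binom{j-2\rho}2,\ \frac{(j-\rho-1)(j-2)}6\right\}
\]
coordinates of $\tau$ to vanish. The two subspaces depend on at most $2\rho j$ parameters. The second assertion follows by using the first term for $3\le\rho<20$, and the second term, which is at least $(j-2)^2/12$, for $\rho\ge20$.
\end{proof}

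\begin{proposition}\label{existence}
Let $\kappa\le\nu$ be larger than a suitable absolute constant, let $\delta\in\{0,1\}$, and assume $(\kappa+1)(\kappa+2)<6n+18\delta$. Then a general tensor is the sum of a tensor with a $\kappa$-dimensional isotropic space and a tensor of rank at most $\delta$.
\end{proposition}
\begin{proof}
Fix decompositions $V_i=K\oplus V_i''$ with $\dim K=\kappa$, and let $L$ be the space of tensors vanishing on $\Lambda^3K$. Let $G=\prod_i\GL(V_i)$, and let $\hat X$ be the cone over $X$. Fix $P=\ell_1\otimes\ell_2\otimes\ell_3\in\hat X$ such that the $\ell_i|_K$ are linearly independent. It suffices to show that
\[
G\times L\times\hat X\longrightarrow(V_1\otimes V_2\otimes V_3)^*,\qquad(g,T,P')\longmapsto gT+\delta P'
\]
has surjective differential at $(1,T,P)$ for general $T\in L$.

The image of the differential contains $L$, so a nonzero element $\tau$ annihilating it lies in $\Lambda^3K$. Let $j=\dim\partial\tau$. Annihilating the tangent space to the orbit of $T$ means that $T$ vanishes on $V_1\otimes\partial\tau$ and on the two analogous spaces.

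We count these conditions on $T\in L$. The three spaces $V_i''\otimes\partial\tau$ give $j(n-3\kappa)$ independent conditions. Since $(K\otimes\Lambda^2K)\cap(\Lambda^2K\otimes K)=\Lambda^3K$, the spaces $K\otimes\partial\tau$ and $\partial\tau\otimes K$ give $2(\kappa j-z(\tau))$ more. With $a=n-\kappa$, the total is at least
\begin{equation}\label{eq:conditions}
ja-2z(\tau).
\end{equation}
If $\delta=1$, then $\tau$ is also annihilated by the spaces $\ell_i\wedge\ell_{i'}\wedge K^*$, whose sum has dimension $3\kappa-8$.

We divide the possible $\tau$ into finitely many cones, and check that the dimension of each is at most \eqref{eq:conditions} at all its points. After projectivizing, this shows that no $\tau$ exists for general $T$. The $\tau$ with $j$-dimensional support form a cone of dimension at most $jb(j)$, where
\[
b(j)=\kappa-j+\frac{(j-1)(j-2)}6 .
\]
The function $b$ is increasing for $j\ge5$, and the hypothesis gives $a>b(\kappa)-3$.
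\begin{enumerate}
\item If $j<\kappa/2$, then $b(j)\le\kappa+\kappa^2/24\le a-j-1$. This suffices by Lemma~\ref{centroid}.
\item If $j\ge\kappa/2$ and $z(\tau)\ge2$, then by the same lemma the dimension is at most $ja-\frac32j^2+O(j)\le ja-j^2-j$.
\item If $\kappa/2\le j<\kappa$ and $z(\tau)=1$, then $b(j)\le b(\kappa)-(\kappa-5)/3\le a-1$. So the dimension is at most $ja-2$.
\item If $j=\kappa$ and $z(\tau)=1$, the dimension is at most $\binom\kappa3-\delta(3\kappa-8)$. Since both sides of the hypothesis are even,
\[
\kappa a+3\delta\kappa-\binom\kappa3=\frac\kappa6\big(6n+18\delta-(\kappa+1)(\kappa+2)\big)\ge\frac\kappa3 .
\]
So the dimension is at most $\kappa a+8-\kappa/3\le\kappa a-2$.\qedhere
\end{enumerate}
\end{proof}

\begin{corollary}\label{upper}
If $n$ is large and $\nu\ge k-1$, then a general tensor has cactus rank at most $2n-2k+\eps$.
\end{corollary}
\begin{proof}
Apply Propositions~\ref{existence} and~\ref{construction} with $\kappa=k-2$ and $\delta=\eps$.
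\end{proof}

\section{Counting parameters on subtensors}\label{count}

From now on $\eta$ is fixed, $\nu\ge\eta n$, and $n$ is large. Implied constants depend only on $\eta$.

Let $T$ be the \emph{generic} tensor, whose entries are independent variables over $\CC$, and let $\Omega$ be the algebraic closure of the field they generate. All vector spaces and algebras are now taken over $\Omega$. Presentations of a given length, with a basis of $R$, are parametrized by an affine variety. If a constructible family of them produces a dense set of complex tensors, then $T$ has a presentation over $\Omega$ in this family. It is therefore enough to study the presentations of $T$.

We fix a Gorenstein presentation $(R,\lambda,\alpha_i)$ of $T$ of length
\begin{equation}\label{eq:short}
r\le2n-2k+\eps .
\end{equation}
Let $s=\alpha_1+\alpha_2+\alpha_3\colon V\to R$, and let $F(x,y,z)=\lambda\big(s(x)s(y)s(z)\big)$. This is a cubic on $V$ whose restriction to $V_1\times V_2\times V_3$ is $T$. All our counts rest on the following observation.
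\begin{equation}\label{eq:principle}
\parbox{0.82\textwidth}{If $T$ lies in an affine subspace of codimension $e$ defined over a field between $\CC$ and $\Omega$, then this field has transcendence degree at least $e$ over $\CC$.}
\end{equation}

\begin{definition}
A \emph{frame} of size $\kappa\ge1$ consists of $\kappa$-dimensional subspaces $W_i\subset V_i$ and a $\kappa$-dimensional subspace $K$ of $W=W_1\oplus W_2\oplus W_3$. Let $\Omega_0\supset\CC$ be its field of definition, and choose bases of $K$ and $W$ defined over $\Omega_0$. We say that $F$ \emph{has at most $p$ parameters along} the frame if its values on the triples of basis vectors in $K\times W\times W$ generate an extension of $\Omega_0$ of transcendence degree at most $p$.
\end{definition}

\begin{lemma}\label{test}
If $F$ has at most $p$ parameters along a frame of size $\kappa$, then
\[
(\kappa+1)(\kappa+2)\le6n+6p/\kappa .
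\]
The inequality is strict unless $K$ is a generic point of $\Gr(\kappa,V)$ over $\CC$.
\end{lemma}
\begin{proof}
Frames form an irreducible variety of dimension $\sum_i\kappa(n_i-\kappa)+2\kappa^2=\kappa(n-\kappa)$, which surjects onto $\Gr(\kappa,V)$. So $\Omega_0$ has transcendence degree at most $\kappa(n-\kappa)$, with equality only if $K$ is generic.

Take a basis of $W$ over $\Omega_0$ that extends a basis of $K$. Write $F|_W=F'+F''$, where $F'$ retains the entries with at least one index in $K$, and $F''$ is a cubic on $W/K$. By Lemma~\ref{cubics}, the restrictions to $W_1\times W_2\times W_3$ of the cubics on $W/K$ form a subspace of codimension at least $\binom\kappa3$. Hence $T$ lies in an affine subspace of at least this codimension, defined over the field generated by $\Omega_0$ and the entries of $F'$. Now \eqref{eq:principle} gives $\binom\kappa3\le\kappa(n-\kappa)+p$, which is the stated inequality.
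\end{proof}

Associativity provides frames with few parameters.

\begin{proposition}\label{few}
Let $U,E\subset R$ be subspaces with $UU\subset E$, and let $u=\rk E$. Let $S,U'\subset U$ be subspaces such that $E'=SS+\rad E$ contains $U'U'$. Put $N'=\rad E'$ and $c'=\dim R/U'$.
\begin{enumerate}
\item A frame of size $\kappa$ with $s(W)\subset U'$ and $s(K)\subset N'^\perp$ exists whenever
\[
1\le\kappa\le\min\big\{n-3c'-\dim U'/(U'\cap N'^\perp),\ \nu-c'\big\}.
\]
Here $\dim U'/(U'\cap N'^\perp)\le\dim N'$.
\item Along every such frame, $F$ has at most $\kappa u(1+3\dim S)$ parameters. In particular,
\[
(\kappa+1)(\kappa+2)\le6n+6u(1+3\dim S).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The spaces $V_i'=\alpha_i^{-1}(U')$ have codimension at most $c'$. Choose $K$ in the kernel of the map $\bigoplus_iV_i'\to U'/(U'\cap N'^\perp)$ induced by $s$, and choose $W_i\subset V_i'$ containing the $i$-th projection of $K$.

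(2) We have $E'\subset E$, so $\rad E\subset E'^\perp$ and $N'^\perp=E'+E'^\perp=SS+E'^\perp$. Let $(x_i)$ be a basis of $S$, and select at most $u$ products $x_ix_j$ that span $SS$ modulo $\rad E$. For each basis vector $v$ of $K$ write
\[
s(v)\equiv\sum\gamma_{ij}(v)\,x_ix_j\pmod{E'^\perp},
\]
using only the selected products. For $y,z\in W$ we have $s(y)s(z)\in E'$, and therefore
\[
F(v,y,z)=\sum\gamma_{ij}(v)\,\big\langle x_is(y),\,x_js(z)\big\rangle .
\]
The elements $x_is(y)$ and $x_js(z)$ lie in $E$, so the pairing depends only on their coordinates in an orthonormal basis of $E/\rad E$. There are at most $\kappa u$ coefficients $\gamma_{ij}(v)$, and $3\kappa u\dim S$ such coordinates. The inequality follows from Lemma~\ref{test}.
\end{proof}

\section{The structure of short presentations}\label{structure}

We show in two steps that $R$ is close to an algebra with Hilbert function $(1,d,d,1)$.

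\subsection{A large subspace on which fourfold products vanish}

\begin{proposition}\label{isotropic}
There is a subspace $U\subset R$ of codimension $O(\log^2n)$ with $\rk(UU)=0$.
\end{proposition}
\begin{proof}
Fix an integer $q$ with $7/\sqrt q\le\eta/4$. Suppose we have a pair $(U,E)$ with $UU\subset E$, and let $u=\rk E\le2n$. Apply Lemma~\ref{sims} to the multiplication $U\times U\to E/\rad E$. We obtain $S$ and $U'$ as in Proposition~\ref{few}, and hence a new pair $(U',E')$. Starting from $(R,R)$, we perform this step $\lceil\log_2n\rceil$ times. Throughout, $c'=\dim R/U'\le C_q\lceil\log_2n\rceil$.

Consider one step, and let $u'=\rk E'$. By \eqref{eq:rad} and \eqref{eq:short} we have $n-\dim N'\ge k-1+u'/2$. Also
\[
6u(1+3\dim S)\le36u^2/q+O(u)\le49u^2/q+O(1).
\]
By Proposition~\ref{few}, every integer $\kappa\le\min\{k-1+u'/2-3c',\ \nu-c'\}$ therefore satisfies
\[
\kappa\le\sqrt{6n}+\eta u/4+O(1).
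\]
The right-hand side is at most $\eta n/2+O(\sqrt n)$, which is less than $\nu-c'$. So the minimum is attained by the first term. Since $k=\sqrt{6n}+O(1)$ and $\eta\le1$, we get $u'\le u/2+O(\log n)$. After the last step we thus have a subspace $U_0$ of codimension $O(\log n)$ such that $E_0=U_0U_0$ has rank $u_0=O(\log n)$.

Choose $S\subset U_0$ of dimension at most $2u_0$ with $SS+\rad E_0=E_0$, and let
\[
U=\{a\in U_0\mid Sa\subset\rad E_0\}.
\]
This space has codimension at most $2u_0^2$ in $U_0$. For $a,b\in U$ and $x,x'\in S$ we have $\langle ab,xx'\rangle=\langle ax,bx'\rangle=0$. Hence $UU\subset\rad E_0$.
\end{proof}

Fix such a $U$, and an integer $c\ge1$ with $\dim R/U\le c=O(\log^2n)$. Put $N_0=UU$. Let $U'\subset U$ have codimension at most $2c$ in $R$. Proposition~\ref{few}, applied to the pair $(U',U'U')$ with $S=0$, shows that $\min\{n-6c-\dim U'U',\ \nu-2c\}\le\sqrt{6n}$. Together with \eqref{eq:short} this gives
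\begin{equation}\label{eq:lagrangian}
\dim U'U'\ge n-\sqrt{6n}-6c,\qquad\dim\big((U'U')^\perp/U'U'\big)=O(c).
\end{equation}

\subsection{The maximal ideal}

For $x\in R$ let $\theta(x)=\dim\big((xR+N_0)/N_0\big)$. The next lemma excludes, for instance, algebras with two large local factors.

\begin{lemma}\label{scalar}
There is a constant $C\ge1$, depending only on $\eta$, such that for every $x\in R$ there is a $t\in\Omega$ with $\theta(x-t)\le Cc$.
\end{lemma}
\begin{proof}
Let $\pi\colon R\to M=R/N_0^\perp$ be the projection. By \eqref{eq:rad} and \eqref{eq:short}, $d=\dim M=\dim N_0\le n-k$. The cubic $\lambda(aby)$ on $U$ descends to $\pi(U)$, and we extend it to a cubic $\Phi$ on $M$.

The space $U_1=\{a\in U\mid xa\in U\}$ has codimension at most $2c$ in $R$. Put $M_1=\pi(U_1)$ and $V_i'=\alpha_i^{-1}(U_1)$. The cubic $\lambda(xaby)=\langle a,(xb)y\rangle$ on $U_1$ descends to a cubic $\Gamma$ on $M_1$. Choose a linear section $\iota\colon M_1\to U_1$ of $\pi$, and an endomorphism $\varphi$ of $M$ with $\varphi(a)=\pi(x\,\iota(a))$ for $a\in M_1$. Then
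\begin{equation}\label{eq:centroid}
\Phi(\varphi a,b,y)=\Gamma(a,b,y)=\Phi(a,\varphi b,y)\qquad\text{for }a,b,y\in M_1 .
\end{equation}
Let $d_j$ be the multiplicities of $\varphi$, and let $t$ be an eigenvalue with largest eigenspace. Then $\psi=\varphi-t$ has rank $\rho=d-\max_jd_j$.

\emph{Claim 1: $\rho=o(n)$.} The tensor $T-\Phi\circ(\pi\alpha_1\times\pi\alpha_2\times\pi\alpha_3)$ vanishes on $V_1'\times V_2'\times V_3'$, and such tensors form a space of dimension $O(cn^2)$. In a basis of $M$ adapted to $M_1$, the identity \eqref{eq:centroid} says that $\Phi$ satisfies all but $O(cn^2)$ of the linear equations of $\cL(\varphi)$. By Lemma~\ref{jordan}, $T$ therefore lies in a vector space of dimension at most $\sum_jf(d_j)+O(cn^2)$. This space is defined over the field generated by the $O(n^2)$ coordinates of $\varphi$, the $\pi\alpha_i$ and the $V_i'$. So \eqref{eq:principle} gives
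\begin{equation}\label{eq:deficit}
n_1n_2n_3-\sum_jf(d_j)\le O(cn^2).
\end{equation}

Divide the $d_j$ into two groups whose sums differ by at most $\max_jd_j$. Both sums are at least $\rho/2$. In $\{0,\ldots,n-3\}$ place adjacent intervals of sizes $d_j$, starting from the left end for the first group and from the right end for the second. As $w$ is symmetric and unimodal, its sum over an interval of size $d_j$ is at least $f(d_j)$. There remain $n-2-d\ge k-2$ integers $i$, each at distance at least $\rho/2$ from both ends. Since $w(i')=\binom{i'+2}2$ for $i'<\nu$, each of them has $w(i)\ge\frac12\min\{\rho/2,\nu\}^2$. The sum of all values of $w$ is $n_1n_2n_3$, so \eqref{eq:deficit} yields
\[
(k-2)\min\{\rho/2,\nu\}^2=O(cn^2).
\]
Thus $\rho=O(c^{1/2}n^{3/4})$, which proves the claim.

\emph{Claim 2: the dimension $\rho_1$ of $I=\psi(M_1)$ is $O(c)$.} By \eqref{eq:centroid}, the form $\Phi(\psi a,b,y)=(\Gamma-t\Phi)(a,b,y)$ is symmetric on $M_1$, and it vanishes when $\psi a=0$. So there is a cubic $\Delta$ on $I$ with
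\[
\Phi(\psi a,b,y)=\Delta(\psi a,\psi b,\psi y)\qquad\text{for }a,b,y\in M_1 .
\]
Put $e=k-6c$ and $\kappa=e+\rho_1$. The vectors $v\in\bigoplus_iV_i'$ with $\pi s(v)\in I$ form a space of dimension at least $n-6c-(d-\rho_1)\ge\kappa$. By Claim~1 we have $\kappa\le\nu-2c$. Hence there is a frame of size $\kappa$ with $W_i\subset V_i'$ and $\pi s(K)\subset I$. For $v\in K$ and $y,z\in W$,
\[
F(v,y,z)=\Delta\big(\pi s(v),\psi\pi s(y),\psi\pi s(z)\big).
\]
So $F$ has at most $\binom{\rho_1+2}3+4\kappa\rho_1$ parameters along this frame, and Lemma~\ref{test} gives $\kappa^3\le6n\kappa+\rho_1^3+O(\kappa^2)$. Since $6n=e^2+O(c\sqrt n)$, we obtain
\[
2e\kappa\rho_1\le\kappa^3-e^2\kappa-\rho_1^3\le O(c\sqrt n\,\kappa+\kappa^2).
\]
Thus $2e\rho_1=O(c\sqrt n+\rho_1)$. The claim follows because $e\sim\sqrt{6n}$.

Now $U_2=\{a\in U_1\mid\psi\pi a=0\}$ has codimension $O(c)$ in $R$. For $a\in U_2$ and $b,y\in U_1$ we have $\lambda\big((x-t)aby\big)=\Phi(\psi\pi a,\pi b,\pi y)=0$. So $(x-t)U_2\subset(U_1U_1)^\perp$. By \eqref{eq:lagrangian}, the latter space contains $U_1U_1\subset N_0$ with codimension $O(c)$. Hence $\theta(x-t)=O(c)$, and none of the implied constants depends on $x$.
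\end{proof}

\begin{proposition}\label{ideal}
There is a maximal ideal $\mm\subset R$ with $\rk\mm^2=O(\log^4n)$ and $(\rad\mm^2)^\perp\subset\mm$.
\end{proposition}
\begin{proof}
Let $\mm=\{x\mid\theta(x)\le Cc\}$. We have $\theta(xy)\le\theta(x)$ and $\theta(x+y)\le\theta(x)+\theta(y)$, while $\theta(1)\ge\dim N_0>3Cc$ by \eqref{eq:rad} and \eqref{eq:lagrangian}. If $x,y\in\mm$, choose $t$ with $x+y-t\in\mm$ by Lemma~\ref{scalar}. Then $\theta(t)\le3Cc$, so $t=0$. Thus $\mm$ is a proper ideal, and $R=\Omega+\mm$.

For $a\in U$ we have $aU\subset N_0$, so $\theta(a)\le c$ and $a\in\mm$. Let $x_1,\ldots,x_j$, with $j<c$, span $\mm$ modulo $U$. Then
\[
N_0\subset\mm^2\subset N_0+\sum_ix_iR .
\]
So $\mm^2$ contains the subspace $N_0$ of rank zero with codimension $O(c^2)$, and $\rk\mm^2=O(c^2)$.

In particular $\rad\mm^2=\mm^2\cap(0:\mm^2)$ is a nonzero ideal. It is annihilated by $\mm^2$, so it contains a nonzero element annihilated by $\mm$. Such an element spans the line $(0:\mm)=\mm^\perp$, which gives the last assertion.
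\end{proof}

\section{On the cactus rank of a general tensor}\label{final}

We keep the presentation of the generic tensor and the ideal $\mm$. Put
\[
N=\mm^2\cap(0:\mm^2),\qquad u=\dim\mm^2/N,\qquad g=\dim N^\perp/N,\qquad h=n-\dim N .
\]
From $N\subset\mm^2\subset N^\perp\subset\mm$ and Proposition~\ref{ideal} we get
\begin{equation}\label{eq:length}
r=2n-2h+g,\qquad g\ge u,\qquad u=O(\log^4n).
\end{equation}

\begin{lemma}\label{sharp}
Let $3\le j\le\min\{h,k+2\}$. Then $j(j-1)<6n+6u(1+6u)$. If $u=1$, then $j(j-1)<6n+18$.
\end{lemma}
\begin{proof}
Let $\kappa=j-2$. We apply Proposition~\ref{few} with $U=U'=\mm$ and $E=E'=\mm^2$, where $S\subset\mm$ has dimension at most $2u$ and $SS+N=\mm^2$. Since $\dim\mm/N^\perp=\dim N-1$ and $\kappa\le h-2$, there is a frame of size $\kappa$ with $s(W)\subset\mm$ and $s(K)\subset N^\perp$.

We may assume that $K$ is not a generic point of $\Gr(\kappa,V)$. Indeed, we may replace $(\alpha_1,\alpha_2,\alpha_3)$ by $(t\alpha_1,t^{-1}\alpha_2,\alpha_3)$, and $K$ by its image under the scaling $(t^{-1},t,1)$ of $V$. This preserves $T$, $R$, $s(W)$ and $s(K)$. A generic $K$ is the graph of a matrix over the first $\kappa$ coordinates of $V_1$, and a suitable $t$ makes one of the entries in the $V_3$ block equal to $1$. So the inequality of Lemma~\ref{test} is strict, and the first assertion follows.

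Suppose that $u=1$, and write $\mm^2=N\oplus\Omega\omega$ with $\langle\omega,\omega\rangle=1$. The bilinear form $\mu(a,b)=\langle ab,\omega\rangle$ on $\mm$ satisfies $\mu(a,b)\mu(a',b')=\lambda(aba'b')$. This expression is symmetric in all four arguments, so $\mu$ has rank at most one. For $v\in K$ and $y,z\in W$ we therefore have
\[
F(v,y,z)=\langle s(v),\omega\rangle\,\mu\big(s(y),s(z)\big)=\ell'(v)\ell(y)\ell(z),
\]
with $\ell'\in K^*$ and $\ell\in W^*$. If this form is zero, there are no parameters. Otherwise the symmetry of $F$ forces $\ell|_K$ to be a multiple of $\ell'$, and we may rescale so that one coordinate of $\ell'$ is $1$. Then $\ell'$ has $\kappa-1$ parameters and $\ell$ has $2\kappa+1$. The second assertion is the strict inequality of Lemma~\ref{test} with $p=3\kappa$.
\end{proof}

\begin{proof}[Proof (Theorem~\ref{main})]
By Corollary~\ref{upper}, Lemma~\ref{presentations} and the reduction at the beginning of Section~\ref{count}, it suffices to show that equality holds in \eqref{eq:short}.

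From \eqref{eq:short} and \eqref{eq:length} we get $h\ge k$. By \eqref{eq:k} we have $(k+1)k\ge6n+18$, and so $(k+2)(k+1)>6n+2k$. Since $6u(1+6u)<2k$ for large $n$, Lemma~\ref{sharp} excludes $h\ge k+2$. Two cases remain.

If $h=k$, then $r=2n-2k+g$. When $\eps=1$ we have $k(k-1)\ge6n$, and Lemma~\ref{sharp} gives $g\ge u\ge1$. So $r\ge2n-2k+\eps$.

If $h=k+1$, then $r=2n-2k-2+g$. Since $(k+1)k\ge6n+18$, Lemma~\ref{sharp} gives $g\ge u\ge2$. Moreover $\eps=0$, for otherwise $(k+1)k\ge6n+2k$, against the same lemma. Again $r\ge2n-2k+\eps$.
\end{proof}

\begin{proof}[Proof (Proposition~\ref{local})]
Here $\eps=0$, and a general tensor has no presentation of length less than $2n-2k$. By Lemma~\ref{presentations}, each of its minimal apolar schemes gives a Gorenstein presentation of length $2n-2k$. Being local with a given Hilbert function is a constructible condition, so it is enough to consider our presentation of the generic tensor.

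If $h=k+1$, then $g=2$ and $u\le2$. Lemma~\ref{sharp} then gives $(k+1)k<6n+156$, which is excluded. So $h=k$ and $g=0$, that is, $N=\mm^2=(0:\mm^2)$. Thus $\mm^4=0$ and $R$ is local, with $\dim\mm^2=n-k$. The ideal $\mm^3$ lies in the socle, and it is nonzero because $\dim\mm^2>1$. The Hilbert function is therefore $(1,n-k-1,n-k-1,1)$.
\end{proof}

\begin{proof}[Proof (Corollary~\ref{sum})]
Combine Example~\ref{double} with Theorem~\ref{main}.
\end{proof}

The upper bound of Corollary~\ref{upper} only needs the three sides to be at least about $\sqrt{6n}$, whereas our lower bound needs them to be proportional to $n$. We end with the intermediate range.

\begin{question}
Is there a constant $C$ such that, for large $n$, a general tensor has cactus rank $2n-2k+\eps$ whenever $n_1,n_2,n_3\ge C\sqrt n$?
\end{question}

\end{document}
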